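\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title[The Schottky problem for hypersurfaces]
{The Schottky problem for Calabi-Yau and other projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A period map realizes a moduli space, locally, as a submanifold of a flag variety. The Schottky problem is to recognize this submanifold among all the others. For a Calabi-Yau threefold, Griffiths transversality says only that it is Legendrian, and Legendrian germs depend on an arbitrary function. Ran [R] attached to each Calabi-Yau manifold $X$ a complete set of formal equations for its period germ. They are in general infinite power series, with coefficients computed from the Green's operator of $X$. So they describe the germ once $X$ is known, but they leave open how to tell whether a given germ comes from any $X$ at all.

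We answer this question for hypersurfaces in projective space. Suppose that at each point of a variation, the infinitesimal variation of Hodge structure (IVHS) is isomorphic to that of some smooth hypersurface of dimension $n$ and degree $d$. We prove that near a general point there are only two possibilities (Theorems 3.2, 3.4): \emph{either the variation is that of the universal family of hypersurfaces, or it is a flat model $t\mapsto e^tF$, whose IVHS is constant.} No relation is assumed between the hypersurfaces attached to different points, and no lattice, real structure or polarization is needed. The flat model cannot occur for a polarizable integral variation on an algebraic variety. Such a variation therefore comes from a family of hypersurfaces as soon as its IVHS looks as though it does (Theorem 3.5).

For Calabi-Yau hypersurfaces of every dimension $n\ge3$, this replaces the infinite Schottky relations by finitely many polynomial equations on the Yukawa coupling, with rational coefficients depending only on $n$ (Theorem 4.2). In particular, the prepotential of the quintic threefold is characterized, up to $Sp(204,\C)$, by an algebraic system of third-order differential equations together with an open condition (Corollary 4.3).

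The idea of seeking Schottky relations in the IVHS goes back to Carlson, Green, Griffiths and Harris [CGGH]; see also [CGG]. Allaud [A] showed that hypersurfaces of high degree do satisfy nontrivial relations of this kind, and Carlson and Donagi [CD] studied the maximality of their variations. The Torelli theorems of Donagi [Do] and Voisin [V1, V3] compare two hypersurfaces, whereas here one of the two variations is arbitrary. The closest sufficiency theorem we know is due to Robles [Ro], who characterizes Gross's variations over tube domains by their characteristic forms, using the work of Hwang and Yamaguchi [HY]. There the model is homogeneous and the IVHS is constant. In our case the IVHS has moduli, and the main point is to show that it can move in only one way.

As in those papers, we normalize a connection one degree at a time. Its flatness gives a linear equation with values in a Jacobian ring. Macaulay duality turns this into an equation in the polynomial ring, which we solve by a vanishing theorem on the blow-up of the diagonal of $\PP^{n+1}\times\PP^{n+1}$. The use of kernel bundles follows Green [G], and that of forms vanishing on subschemes of length two follows Voisin [V2].

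The results hold for all $n\ge2$ and $d\ge3$ apart from six pairs. For cubic surfaces, quartic surfaces and cubic fourfolds there is no local Schottky problem, the period map being constant or open. Quintic surfaces, cubic threefolds and cubic sixfolds are not treated.

\section{Jacobian rings and forms in several points}

Let $N=n+2$, $S=\C[x_1,\dots,x_N]$ and $U=S_1$. We write $\partial_v$ for the constant vector field given by $v\in U^*$, and $\fl$ for the Lie algebra of linear vector fields. Fix a smooth form $f\in S_d$, with Jacobian ideal $J$, and put
$$W=J_{d-1},\qquad R=S/J,\qquad \sigma=N(d-2).$$
By Macaulay's theorem there is a functional $\la\cdot\ra:S_\sigma\to R_\sigma\simeq\C$ which makes $R_j$ dual to $R_{\sigma-j}$. In particular, an element of $R_i$ killed by $S_j$ is zero if $i+j\le\sigma$. We refer to both facts as \emph{duality}. Note that $R_1=U$, and that $U\otimes W\simeq J_d$ because the partials of $f$ form a regular sequence.

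Call a degree $j\geq0$ \emph{admissible} if $j\equiv-N \pmod d$, and put
$$T=T(f)=R_d,\qquad M=M(f)=\bigoplus_{j\ \mathrm{admissible}}R_j,\qquad \fg=\{\xi\in\fl:\xi W\subset W\}.$$
Let $j_0$ be the least admissible degree, let $k$ be the least one which is $\ge2$, and let $l=\sigma-k-d$. We assume throughout that $n\ge2$, $d\ge3$ and
$$(n,d)\ne(2,3),\ (2,4),\ (2,5),\ (3,3),\ (4,3),\ (6,3).$$
Then
\begin{equation}\label{range}
l\ge d-1\ge2,\qquad\text{and so}\qquad \sigma\ge2d+1.
\end{equation}
Indeed $k\le d+1$, so this holds when $\sigma\ge3d$. The remaining pairs are $(2,6)$, $(2,7)$, $(3,4)$, $(5,3)$, and they are checked directly.

We view elements of $S_e\otimes S_j$ as forms in two points $p,q$, and those of a triple tensor product as forms in three points $a,p,q$. Multiplying two factors amounts to setting two points equal. The symbol $\Delta(p,q)$ stands for any minor $x(p)y(q)-y(p)x(q)$ with $x,y\in U$; different occurrences may be different minors. Let $I^m_{e,j}\subset S_e\otimes S_j$ consist of the forms vanishing to order $m$ along $p=q$. Let $D^mP\in\Sym^mU\otimes S$ be the $m$-th differential of $P$.

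\begin{lemma}
(i) $I^m_{e,j}$ is spanned by multiples of products of $m$ minors.

(ii) If $e\ge m$, the map $S_e\otimes S_j\to\Sym^mU\otimes S_{e+j-m}$, $P\otimes Q\mapsto D^mP\cdot Q$, has kernel $I^{m+1}_{e,j}$. It is onto if also $j\ge m$.

(iii) For $j\ge1$, the space $I^1_{d,j+d}$ is spanned by the elements $A\otimes BP-B\otimes AP$ with $A,B\in S_d$, $P\in S_j$.
\end{lemma}
\begin{proof}
By Pieri's rule, $S_e\otimes S_j$ is the sum of the Schur modules of shape $(e+j-i,i)$, $0\le i\le\min(e,j)$. The $i$-th highest weight vector is the $i$-th power of a minor times powers of $x_1(p)$ and $x_1(q)$. Hence $I^m_{e,j}$ is the sum of the summands with $i\ge m$, and (i) follows. In (ii) the kernel is as stated by Euler's identity, and the target contains only summands with $i\le m$, each once. For (iii), $I^1_{d,j+d}$ is spanned by the $xA'\otimes yBP'-yA'\otimes xBP'$ with $B\in S_d$. Modulo the stated elements, both terms equal $B\otimes xyA'P'$.
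\end{proof}

For a linear map $h:S_e\to R_j$, let $h^\flat$ be the functional $P\otimes Q\mapsto\la h(P)Q\ra$ on $S_e\otimes S_{\sigma-j}$. The first half of the next lemma is a form of the symmetrizer lemma [Do, DG].

\begin{lemma}
Let $e\ge1$ and $j\le\sigma-d$. If $h^\flat$ kills $I^1$, then $h$ is multiplication by an element of $R_{j-e}$. If $h^\flat$ kills $I^2$, then $h=\sum h_i\partial_i$ with $h_i\in R_{j-e+1}$.
\end{lemma}
\begin{proof}
Take $m=0$ or $1$ accordingly. Then $h^\flat$ factors through the surjection of Lemma 1.1(ii). The same map is onto for $Q$ of degree $\sigma-j-d+1\ge1$, so it carries $S_e\otimes J_{\sigma-j}$ onto $\Sym^mU\otimes J_{\sigma-j+e-m}$. The induced functional therefore kills this subspace, and duality provides the coefficients.
\end{proof}

\begin{corol}
(i) If $h_i\in R_j$, $j\le2$, and $\sum h_i\partial_iA=0$ for all $A\in S_d$, then all $h_i=0$.

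(ii) If $b:S_d\to\fl$ is linear and $b(A)B=b(B)A$ in $T$ for all $A,B$, then $b=0$.

(iii) Let $\delta\in\End M$ preserve degree, let $\epsilon\in\End T$, and suppose $\delta(AP)=A\delta(P)+\epsilon(A)P$. Then $\epsilon$ is induced by an element of $\fg$.

(iv) An endomorphism of $M$ commuting with $T$ is zero if it lowers degree, and is a scalar if it preserves degree.
\end{corol}
\begin{proof}
(i) The $DA\cdot Q$ with $Q\in S_{\sigma-j-d+1}$ span $U\otimes S_{\sigma-j}$. Now use duality.

(ii) Write $b(A)=\sum b_i(A)\partial_i$. For $\sum A\otimes Q\in I^2_{d,2}$, $B\in S_d$ and $Q_0\in S_{\sigma-d-2}$, we have
$$\sum\la (b(A)B)QQ_0\ra=\sum\la (b(B)A)QQ_0\ra=0,$$
since $\sum DA\cdot Q=0$. The $DB\cdot Q_0$ span $U\otimes S_{\sigma-3}$, so each $b_i^\flat$ kills $I^2_{d,\sigma-1}$. By Lemma 1.2, $b_i$ is a vector field with coefficients in $R_{2-d}=0$.

(iii) On $S_d\otimes S_k\otimes S_l$ we have
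$$\la\delta(AP)Q\ra-\la\delta(P)AQ\ra=\la\epsilon(A)PQ\ra.$$
Evaluating on multiples of $\Delta(a,p)\Delta(p,q)$ shows that $(\delta|_{S_k})^\flat$ kills $I^2$. So $\delta$ agrees on $S_k$ with some $\xi\in\fl$, and $(\delta-\xi)(AP)=(\epsilon-\xi)(A)P$. Evaluating this on multiples of $\Delta(a,p)$ shows that $(\epsilon-\xi)^\flat$ kills $I^1$, so $\epsilon-\xi$ is a scalar. Thus $\epsilon$ is induced by some $\xi'\in\fl$, which must preserve $J_d$. Then $U\cdot\xi'W\subset J_d$, and $\xi'\in\fg$ by duality.

(iv) The module $M$ is generated by $R_{j_0}$. This settles the first claim, and the second if $j_0=0$. If $j_0\ge1$, evaluate $\la\delta(AP)Q\ra=\la\delta(P)AQ\ra$, for $P\in S_{j_0}$, on multiples of $\Delta(a,p)$ and apply Lemma 1.2.
\end{proof}

\section{The integrability equation}

The flatness of a connection will lead us to the equation
\begin{equation}\label{int}
\Gamma(A,BP)-\Gamma(B,AP)+A\Gamma(B,P)-B\Gamma(A,P)=\tau(A,B)P .
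\end{equation}
Here $A,B\in S_d$, the unknown $\tau:\Lambda^2S_d\to T$ is linear, and $\Gamma$ consists of bilinear maps $S_d\times S_j\to R_j$ for admissible $j$.

To solve it we use a complex $C_1\xrightarrow{\beta}C_0\xrightarrow{\beta'}C_{-1}$ of graded free $S$-modules. Its terms in degree $e$ are
\begin{align*}
C_1&=S_d\otimes S_k\otimes S_e,\\
C_0&=(S_{k+d}\otimes S_e)\oplus(S_k\otimes S_{e+d})\oplus(S_d\otimes U\otimes S_{k+e-1}),\\
C_{-1}&=(\Sym^2U\otimes S_{k+d+e-2})\oplus(U\otimes S_{k+d+e-1}),
\end{align*}
with $S$ acting on the last factors. The maps are
$$\beta(A\otimes P\otimes Q)=(AP\otimes Q,\ P\otimes AQ,\ A\otimes DP\cdot Q),$$
\begin{multline*}
\beta'(G\otimes Q,\ P\otimes Q',\ A\otimes\omega)\\
=\bigl(D^2G\cdot Q-D^2P\cdot Q'-2\,DA\cdot\omega-k^{-1}D^2A\cdot\iota\omega,\ \ DP\cdot Q'-A\omega\bigr).
\end{multline*}
Here $\iota:U\otimes S\to S$ is multiplication, so that $\iota DP=kP$. Leibniz's rule gives $\beta'\beta=0$.

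\begin{lemma}
The map $\beta'$ is onto in degrees $e\ge1$, and the complex is exact at $C_0$ in degrees $e\ge3$.
\end{lemma}
\begin{proof}
The first term of $C_{-1}$ has three Pieri summands, $i=0,1,2$. The first two are reached from $S_{k+d}\otimes S_e$ and the third from $I^2_{k,e+d}$, in each case with second coordinate zero. Also $S_k\otimes S_{e+d}$ maps onto the second term. So $\beta'$ is onto.

Let $(z_1,z_2,z_3)$ be a cycle. The third component of $\beta$ is onto, so we may assume $z_3=0$. Then $z_2\in I^2_{k,e+d}$. This space is the image of $S_d\otimes I^2_{k,e}$, on which the third component of $\beta$ vanishes, so we may also assume $z_2=0$. Then $z_1\in I^3_{k+d,e}$. This space is spanned by the first components of the images of multiples of $\Delta(a,q)\Delta(p,q)\Delta(p,q)$, and the other two components of those images vanish.
\end{proof}

The kernel of $\beta$ is described by geometry. On $\Lambda^2S_d\otimes S_k\otimes S_l$ define
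\begin{align*}
\kappa_p(A\wedge B\otimes P\otimes Q)&=A\otimes BP\otimes Q-B\otimes AP\otimes Q,\\
\kappa_q(A\wedge B\otimes P\otimes Q)&=A\otimes P\otimes BQ-B\otimes P\otimes AQ.
\end{align*}

\begin{lemma}
Every element of $\ker\beta$ of degree $l+d$ equals $\kappa_q\Theta$ for some $\Theta\in\Lambda^2S_d\otimes I^1_{k,l}$ with $\kappa_p\Theta=0$.
\end{lemma}
\begin{proof}
Let $\mathbb G$ be the Grassmannian of lines in $\PP=\PP^{N-1}$, with tautological sequence $0\to\mathcal S\to U\otimes\OO\to\mathcal Q\to0$, where $\mathcal Q$ has rank two. Put $\lambda=\det\mathcal Q$. The blow-up of the diagonal of $\PP\times\PP$ is $\widetilde\PP=\PP(\mathcal Q)\times_{\mathbb G}\PP(\mathcal Q)$, and its exceptional divisor $E$ satisfies $\OO(-E)=\lambda(-1,-1)$.

Let $\mathcal M=\ker(S_d\otimes\OO\to\OO(d,0))$ be the bundle of forms vanishing at $p$. Evaluation at $q$ maps $\mathcal M$ onto $\OO(0,d)(-E)$; call the kernel $\mathcal K$. An element of $\ker\beta$ of degree $l+d$ is a section of $\mathcal K(k,l+d)(-2E)$. The desired $\Theta$ is a lift of it to a section of $\Lambda^2\mathcal M(k,l)(-E)$. In view of the sequence
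$$0\to\Lambda^2\mathcal K\to\Lambda^2\mathcal M\xrightarrow{\kappa_q}\mathcal K(0,d)(-E)\to0,$$
it suffices to prove that $H^1(\Lambda^2\mathcal K\otimes\lambda(k-1,l-1))=0$.

Let $\mathcal I=\ker(S_d\otimes\OO\to\Sym^d\mathcal Q)$ on $\mathbb G$. Restricting forms to the line gives
$$0\to\mathcal I\to\mathcal K\to\Sym^{d-2}\mathcal Q\otimes\lambda^2(-1,-1)\to0.$$
So the bundle in question is filtered, with graded pieces
$$\Lambda^{2-i}\mathcal I\otimes\Lambda^i(\Sym^{d-2}\mathcal Q)\otimes\lambda^{2i+1}(k-1-i,\,l-1-i),\qquad i=0,1,2.$$
Since $k,l\ge2$, the degrees along the fibres over $\mathbb G$ are $\ge-1$, and there are no higher direct images. Each direct image is a summand of a sum of bundles $\mathcal I^{\otimes(2-i)}\otimes\mathbb S_\mu\mathcal Q$, where $\mathbb S_\mu$ is a Schur functor with $\mu_2\ge1$.

The Koszul complex is a finite left resolution of $\mathcal I$ by the bundles $\Lambda^j\mathcal S\otimes S_{d-j}$, $j\ge1$. It therefore remains to see that $\mathbb S_\mu\mathcal Q\otimes\mathbb S_\nu\mathcal S$ has no higher cohomology when $\mu_2\ge1$ and $\nu_1\le2$. This follows from Bott's theorem [W, Corollary 4.1.9]. Either $(\mu_1,\mu_2,\nu_1,\dots)$ is dominant, and only $H^0$ survives; or $(\mu_2,\nu_1)=(1,2)$, and all cohomology vanishes.
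\end{proof}

The following lemma carries such statements from $S$ down to $R$.

\begin{lemma}
Let $C_1\xrightarrow{\beta}C_0\xrightarrow{\beta'}C_{-1}$ be any complex of graded free $S$-modules. Suppose it is exact at $C_0$ in degree $e-(d-1)$, and that $\beta'$ is onto in degree $e-2(d-1)$. Then a functional on $(C_1)_e$ which kills $\ker\beta$ and $JC_1$ has the form $\phi\circ\beta$, where $\phi$ kills $JC_0$.
\end{lemma}
\begin{proof}
It suffices to show that $JC_0\cap\ker\beta'\subset\beta(JC_1)$ in degree $e$. For then the induced functional on $\beta(C_1)$ extends by zero over $JC_0$, and further to all of $C_0$.

Write $f_i=\partial_if$ and let $z=\sum f_iz_i$ be a cycle. As the $f_i$ form a regular sequence, $\beta'z_i=\sum_jf_jw_{ij}$ with $w_{ij}$ skew-symmetric. Lift the $w_{ij}$ to skew-symmetric $\tilde w_{ij}\in C_0$. Each $z_i-\sum_jf_j\tilde w_{ij}$ is a cycle, hence equals some $\beta y_i$, and then $z=\beta(\sum f_iy_i)$.
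\end{proof}

\begin{propo}
Suppose that \eqref{int} holds for all $P\in S_k$. Then there are linear maps $\xi,b:S_d\to\fl$, $g:S_{k+d}\to R_k$ and $g':S_k\to R_{k-d}$ such that
\begin{align*}
\Gamma(A,P)&=\xi(A)P+g(AP)-Ag'(P)\qquad(P\in S_k),\\
\tau(A,B)&=b(A)B-b(B)A,
\end{align*}
and $b(A)-\xi(A)$ is always a multiple of the Euler field.
\end{propo}
\begin{proof}
Define $\Phi(A\otimes P\otimes Q)=\la\Gamma(A,P)Q\ra$ on $(C_1)_{l+d}$. Pair \eqref{int} with $Q\in S_l$, to get an identity of functionals on $\Lambda^2S_d\otimes S_k\otimes S_l$. The sum of the first two terms factors through $\kappa_p$. The sum of the next two is $-\Phi\circ\kappa_q$. The right side kills $\Lambda^2S_d\otimes I^1_{k,l}$. By Lemma 2.2, $\Phi$ therefore kills $\ker\beta$. It clearly kills $JC_1$.

By \eqref{range} we have $l+1\ge3$ and $l+2-d\ge1$, so Lemmas 2.1 and 2.3 apply. They give $\Phi=\phi\circ\beta$, with $\phi$ killing $JC_0$. By duality, the three components of $\phi$ are given by maps $g$, $-g'$ and $\xi$ as in the statement. This proves the formula for $\Gamma$.

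That formula, together with $(A,G)\mapsto\xi(A)G-Ag(G)$ for $G\in S_{k+d}$, is itself a solution of \eqref{int}, with $\tau(A,B)=\xi(A)B-\xi(B)A$. Subtracting it, we may assume that $\Gamma=0$ on $S_d\times S_k$. We must then show that $\tau(A,B)=\alpha(A)B-\alpha(B)A$ for some $\alpha\in S_d^*$.

Consider the complex
$$\Lambda^2S_d\otimes S_e\to S_d\otimes S_{e+d}\to S_{e+2d}.$$
The kernel of its first map is $H^0(\PP,\Lambda^2\mathcal M(e))$, where now $\mathcal M=\ker(S_d\otimes\OO\to\OO(d))$ on $\PP$. The bundle $\mathcal M(1)$ is $0$-regular, hence so is $\Lambda^2\mathcal M(2)$ [L, Section 1.8]. Therefore $H^0(\Lambda^2\mathcal M(k))\cdot S_l=H^0(\Lambda^2\mathcal M(k+l))$. It now follows from \eqref{int} that the functional $\la\tau(A,B)Q\ra$ kills this kernel in degree $e=k+l=\sigma-d$.

By Lemma 1.1(iii) and \eqref{range}, Lemma 2.3 applies to this complex too. Hence
$$\la\tau(A,B)Q\ra=\phi(A\otimes BQ-B\otimes AQ),$$
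where $\phi$ kills $S_d\otimes J_\sigma$. Such a $\phi$ has the form $A\otimes G\mapsto\alpha(A)\la G\ra$, and we are done.
\end{proof}

A \emph{cocycle of level} $s\ge0$ is a bilinear map $\Gamma:T\times M\to M$, with each $\Gamma(A,\cdot)$ lowering degree by $sd$, which satisfies \eqref{int} with $\tau=0$. A \emph{coboundary} is a cocycle of the form $g(AP)-Ag(P)$, where $g\in\End M$ lowers degree by $(s+1)d$.

\begin{propo}
A cocycle of level $0$ is the sum of a coboundary and a map $(A,P)\mapsto\alpha(A)P$ with $\alpha\in T^*$. A cocycle of positive level is a coboundary.
\end{propo}
\begin{proof}
We first note that a cocycle is a coboundary if, for some admissible $j\ge1$, it vanishes on all $R_i$ with $i\le j$. Indeed, $\Gamma(A,BP)=\Gamma(B,AP)$ for $P\in S_j$. By Lemma 1.1(iii), $\Gamma(A,G)=g(AG)$ for $G\in S_{j+d}$, with $g$ defined on $S_{j+2d}$. This $g$ kills $J_{j+2d}=J_dS_{j+d}$. Subtracting its coboundary makes $\Gamma$ vanish on $R_{j+d}$ as well, and we continue by induction.

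Let $s=0$, and pull $\Gamma$ back to $S$. In Proposition 2.4 we have $b=0$, by Corollary 1.3(ii). Hence
$$\Gamma(A,P)=\alpha(A)P+g(AP)-Ag'(P)\qquad(P\in S_k)$$
with $\alpha\in S_d^*$. For $A\in J_d$ this reads $g(AP)=-\alpha(A)P$. So for $w\in W$ and $x,y\in U$, the linear form $\alpha(xw)y-\alpha(yw)x$ is killed by $S_{k-1}$ and must vanish. Thus $\alpha$ kills $J_d$, and then $g$ kills $J_{k+d}$. Taking $P\in J_k$ shows, by duality, that $g'$ kills $J_k$.

After subtracting, we may therefore assume that $\Gamma$ vanishes on $R_k$. If $k\ge d$ there is one lower piece, $R_{k-d}$. For $P$ in it, the map $h=\Gamma(\cdot,P):S_d\to R_{k-d}$ satisfies $Ah(B)=Bh(A)$. By Lemmas 1.1(iii) and 1.2, $h$ is multiplication by an element of $R_{k-2d}=0$. Now the first paragraph applies.

Let $s\ge1$. The first paragraph applies at once unless $j_0=0$ and $s=1$. In that case $k=d$, and $\Gamma$ restricts to a bilinear form $T\times T\to\C$. For each $A_0\in T$, the product $A_0\Gamma$ is a cocycle of level $0$. Hence
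$$\Gamma(A,P)A_0=\alpha(A)P+g(AP)-g'(P)A\qquad(A,P\in T),$$
where $\alpha$ and $g'$ are scalar-valued. Evaluate on $\Psi=xA'\otimes yP'-yA'\otimes xP'$. We find that $\Gamma(\Psi)A_0$ lies in the span of $xA'$, $yA'$, $xP'$, $yP'$, whatever $A_0$ may be. Since $\dim T>4$, we get $\Gamma(\Psi)=0$. So the bilinear form factors through $S_{2d}$, and then through $R_{2d}$. We remove it by a coboundary and apply the first paragraph.
\end{proof}

\section{Variations of hypersurface type}

By a \emph{variation} on a complex manifold $Z$ we mean a holomorphic vector bundle $H$, with a flat connection $\nabla$ and a finite filtration $F^\cdot$ by subbundles satisfying Griffiths transversality. Its IVHS at $z$ is the graded space $\gr_FH_z$ with the induced action of $T_zZ$.

Let $\mathcal H$ be the variation given by primitive cohomology over the space of smooth forms. By Griffiths' theory [CG], $\gr_F^{n-q}\mathcal H_f\simeq R_{(q+1)d-N}$. After rescaling these isomorphisms by constants, $A\in S_d$ acts by multiplication. A \emph{period germ} is the restriction of $\mathcal H$ to a slice, that is, to a germ of submanifold whose tangent spaces are complementary to $J_d$. Its IVHS at $f$ is $(T(f),M(f))$.

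The \emph{flat model} $\mathcal N(f)$ is the trivial bundle with fibre $M(f)$ over the vector space $T(f)$. It has the constant filtration given by the grading, and $\nabla=\dd+\dd t$, where $t\in T(f)$ acts by multiplication. Its period map is $t\mapsto e^tF$, and its IVHS is $(T(f),M(f))$ at every point. In the Calabi-Yau case this is an Euler-symmetric variety in the sense of [FH].

A \emph{marking} of $H$ consists of a holomorphic map $f$ from $Z$ to the smooth forms, together with holomorphic isomorphisms
$$\theta:T_Z\simeq T(f),\qquad \gr_FH\simeq M(f),$$
which turn the IVHS into multiplication. Nothing is assumed about the differential of $f$.

Locally we may split the filtration and identify $H$ with $M(f)$. Then
$$\nabla=\theta+\nabla_0+\nabla_1+\cdots,$$
where $\nabla_0$ is a connection preserving degree and, for $s\ge1$, $\nabla_s$ is $\OO_Z$-linear and lowers degree by $sd$.

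\begin{propo}
Two marked variations on $Z$ with the same $f$ and $\theta$ are locally isomorphic. A flat endomorphism of a marked variation which preserves the filtration is locally a constant scalar.
\end{propo}
\begin{proof}
View both connections $\nabla,\nabla'$ on $M(f)$, and suppose that $\nabla_i=\nabla'_i$ for $i<s$. Comparing curvatures shows that $\nabla_s-\nabla'_s$ is, at each point, a cocycle of level $s$. By Proposition 2.5 it equals $\alpha$ plus the coboundary of some $g$, where $\alpha=0$ if $s>0$. A complex of vector bundles which is exact on fibres is exact on local sections, so $\alpha$ and $g$ may be chosen holomorphic.

Conjugating by $1\pm g$ removes the coboundary and leaves the earlier terms unchanged. If $s=0$, then $\alpha$ is a constant multiple of the trace of $\nabla-\nabla'$. This is closed because both connections are flat, so $\alpha$ is removed by conjugating with a scalar function. The first claim follows by induction on $s$.

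A flat filtered endomorphism induces a scalar on $M(f)$, by Corollary 1.3(iv). The scalar is locally constant because the trace is. After subtracting it, the leading term lowers degree and commutes with $T$, so it vanishes.
\end{proof}

\begin{theorem}
Let $H$ be a marked variation on a connected manifold $Z$. Then $\dd f\equiv c\,\theta \pmod{J_d}$ for a holomorphic function $c$, and one of the following holds.

(i) The function $c$ has no zeros. Then $f$ maps $Z$ locally isomorphically onto slices, and $H$ is locally isomorphic to $f^*\mathcal H$.

(ii) The function $c$ is identically zero. Then $H$ is locally isomorphic to a flat model.
\end{theorem}
\begin{proof}
For constant $A\in S_d$, let $X_A$ be the vector field with $\theta(X_A)=A \bmod J_d$. A constant $P\in S_j$ defines a section of $R_j$. Put
$$\Gamma(A,P)=(\nabla_0)_{X_A}P,\qquad \tau(A,B)=\theta[X_A,X_B].$$
The part of $\nabla^2=0$ that raises degree by $d$ is exactly \eqref{int}. By Proposition 2.4, at each point we have
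\begin{equation}\label{tors}
\tau(A,B)=b(A)B-b(B)A,\qquad b:S_d\to\fl.
\end{equation}
By Corollary 1.3(ii), $b$ is unique, so it is holomorphic on $Z$.

For $\eta\in\fl$, the variable form $\eta f$ lies in $J_d$ at every point, so the corresponding combination of the $X_B$ is zero. Bracketing it with $X_A$ gives
$$\eta(X_Af)+\tau(A,\eta f)=0\quad\text{in }T.$$
Work now at one point, and put $\mathcal D(A)=X_Af+b(A)f\in S_d$. Since $[b(A),\eta]f\in J_d$, equation \eqref{tors} yields
\begin{equation}\label{key}
\eta\,\mathcal D(A)\equiv b(\eta f)A\pmod{J_d}\qquad(\eta\in\fl,\ A\in S_d).
\end{equation}

Take $\eta=x\partial_v$ and $\eta=y\partial_v$. We see that the vector field $y\,b(x\partial_vf)-x\,b(y\partial_vf)$ sends $S_d$ into $J_{d+1}$. By Corollary 1.3(i), its coefficients vanish in $R_2$. So each coefficient $h(x)\in R_1$ of $b(x\partial_vf)$ satisfies $yh(x)=xh(y)$, and by Lemma 1.2 it is a constant multiple of $x$. Thus
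$$b(x\partial_vf)=x\partial_{cv}\qquad\text{for some }c\in\End U^*.$$
Now \eqref{key} and duality give
\begin{equation}\label{star}
\partial_v\mathcal D(A)-\partial_{cv}A\in W\qquad(v\in U^*,\ A\in S_d).
\end{equation}

Apply this to $A=x\partial_wf$. At our point $X_A=0$, so $\mathcal D(A)=x\partial_{cw}f$. We obtain $x(\partial_v\partial_{cw}f-\partial_{cv}\partial_wf)\in W$ for all $x$. Since $J_{d-2}=0$, duality gives
\begin{equation}\label{centre}
\partial_v\partial_{cw}f=\partial_{cv}\partial_wf\qquad(v,w\in U^*).
\end{equation}
Conditions \eqref{star} and \eqref{centre} force $c$ to be a scalar, by Lemma A.2. Euler's identity applied to \eqref{star} then gives $\mathcal D(A)\equiv cA$, that is, $X_Af\equiv cA \pmod{J_d}$. This is the first assertion.

The orbits of $GL_N$ on smooth forms all have dimension $N^2$, so locally they are the leaves of a submersion $\pi$. Then $\dd(\pi\circ f)=c\,\vartheta$ for a holomorphic coframe $\vartheta$. Differentiating gives $\dd c\wedge\vartheta=-c\,\dd\vartheta$. Since $\dim Z\ge2$, it follows that $\dd c$ is divisible by $c$. So $c$ vanishes nowhere or everywhere.

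Suppose $c$ has no zeros. Then $f$ is locally an isomorphism onto a slice, and tangent vectors act on $\gr f^*\mathcal H=M(f)$ by $c\,\theta$. Rescaling the successive graded pieces by powers of $c$, we obtain a marking of $f^*\mathcal H$ with the given $f$ and $\theta$. Proposition 3.1 proves (i).

Suppose $c=0$. Then $f$ stays locally in one orbit. After transporting the marking by a holomorphic map to $GL_N$, we may assume that $f$ is constant, and repeat the computation above. Now $b(J_d)=0$, and by \eqref{star} the partials of $b(A)f$ lie in $W$. This means that $b(A)\in\fg$. So $b$ is a $\fg$-valued $1$-form, and \eqref{tors} reads $\dd\theta=-b\wedge\theta$.

By Lemma A.1, $\fg$ is abelian and acts diagonally in some basis $(A_\mu)$ of $T$. Differentiating gives $\dd b\wedge\theta=0$. Hence $\dd b(X_{A_\mu},X_{A_\nu})\in\fg$ kills every basis vector other than $A_\mu$ and $A_\nu$. By Lemma A.3 it is zero. So locally $b=\dd u$, with $u$ a $\fg$-valued function. Compose the marking with the automorphism $e^u$ of $R$. The new coframe $e^u\theta$ is closed, so it equals $\dd t$ for a local isomorphism $t:Z\to T$. Proposition 3.1 identifies $H$ with $t^*\mathcal N(f)$.
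\end{proof}

The next proposition is in the spirit of [FL]. We use three standard facts about a polarizable integral variation of Hodge structure on a smooth connected quasi-projective variety [De, Section 4.2], [S]. Its Hodge bundles and IVHS are algebraic. Its global flat sections form a constant subvariation (the theorem of the fixed part). The identity component of the Zariski closure of its monodromy group is semisimple.

\begin{propo}
Such a variation is not isomorphic to a flat model on any nonempty open set. In particular, no period germ is isomorphic to a germ of a flat model.
\end{propo}
\begin{proof}
Suppose it is. The Zariski closure of the image of the period map in the flag variety is then the closure of the orbit $O=\{e^tF\}\simeq T$. It is preserved by monodromy, hence by the semisimple group $\mathbf G$ just mentioned. So each $X\in\mathrm{Lie}\,\mathbf G\subset\End M$ induces a vector field $v:T\to T$ on $O$. Explicitly, $e^{-t}Xe^t$ is multiplication by $v(t)$ plus terms which do not raise degree.

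Let $\delta$ be the degree-preserving part of $e^{-t}Xe^t$. Differentiating in the direction $A$ gives $\delta(AP)-A\delta(P)=(\partial_Av)P$. By Corollary 1.3(iii), the derivative of $v$ lies in $\fg\subset\End T$ at every point. By Corollary 1.3(ii), the second derivative of $v$ vanishes. Thus $\mathrm{Lie}\,\mathbf G$ acts through the solvable Lie algebra $T\rtimes\fg$, and so acts trivially.

A subgroup of finite index in the monodromy group therefore fixes a Hodge filtration. It preserves a lattice and a Hodge metric, so it is finite. By the theorem of the fixed part, the variation is locally constant, which is absurd. For the last claim, take an affine linear slice through the given form.
\end{proof}

Say that the IVHS of $H$ at $z$ is \emph{of hypersurface type} if it is isomorphic to $(T(f),M(f))$ for some smooth $f\in S_d$.

\begin{theorem}
Let $H$ be a variation on a connected manifold $Z$, whose IVHS is of hypersurface type at every point. Then exactly one of the following holds.

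(i) At all points of a dense open set, the germ of $H$ is isomorphic to a period germ.

(ii) At all points of a dense open set, the germ of $H$ is isomorphic to a germ of a flat model.

Case (ii) occurs if and only if the isomorphism class of the IVHS is constant on some nonempty open set.
\end{theorem}
\begin{proof}
Consider the triples consisting of a point $z$, a smooth form $f$, and an isomorphism of the IVHS at $z$ with $(T(f),M(f))$. They form a complex space mapping onto $Z$, which is a countable union of manifolds. By Sard's theorem, over any nonempty open subset of $Z$ one of these manifolds is submersive somewhere. A local section is a marking. So the points having a marked neighbourhood form a dense open set, and Theorem 3.2 applies there.

Suppose one of these neighbourhoods is flat. By analytic continuation, the period map of the universal cover of $Z$ has image in the closure of the orbit $O$. It is an immersion and $\dim Z=\dim O$, so a dense open set maps to $O$, and (ii) holds. If none is flat, (i) holds. The two cases exclude each other by Proposition 3.3. Finally, if the IVHS is constant on an open set, the same use of Sard's theorem gives a marking with $f$ constant, and then $c=0$. The converse is clear.
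\end{proof}

\begin{theorem}
Let $\mathbb V$ be a polarizable integral variation of Hodge structure on a smooth connected quasi-projective variety $B$. Suppose its IVHS is of hypersurface type at all points of some nonempty analytic open set. Then there are a dominant \'etale morphism $B'\to B$ and a family of smooth hypersurfaces over $B'$, with dominant moduli map, whose rational primitive cohomology is isomorphic to $\mathbb V_{\mathbb Q}|_{B'}$ as a variation of Hodge structure.
\end{theorem}
\begin{proof}
The triples of the last proof now form an algebraic variety dominating $B$. A multisection gives a connected $B'$, \'etale over $B$, with an algebraic marking. By Proposition 3.3 we are in case (i) of Theorem 3.2.

By Proposition 3.1, the flat filtered maps $\mathbb V_\C\to f^*\mathcal H$ form a local system $L$ of rank one, and $\mathbb V_\C\otimes L\simeq f^*\mathcal H$. Both local systems $\mathbb V$ and $f^*\mathcal H$ are integral, so taking determinants shows that $L$ has finite order. Passing to a finite \'etale cover, we obtain a global isomorphism $\psi$.

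By the theorem of the fixed part, the space $K$ of all global flat maps $\mathbb V_\C\to f^*\mathcal H$ carries a rational Hodge structure of weight zero. We have $F^0K=\C\psi$ and $\psi\notin F^1K$. Hence $F^1K=0$, and by Hodge symmetry $K=K^{0,0}=\C\psi$. So a nonzero multiple of $\psi$ is rational.
\end{proof}

\section{Calabi-Yau hypersurfaces}

Now let $n\ge3$ and $d=N=n+2$; none of these pairs is among the exceptions. Here
$$M(f)=R_0\oplus R_d\oplus\dots\oplus R_{nd},\qquad m=\dim T=\binom{2d-1}{d}-d^2.$$
The Yukawa coupling of $f$ is the form $Y_f(A)=\la A^n\ra$ on $T(f)$.

Call a variation $H$ \emph{of Calabi-Yau type} if its base has dimension $m$ and it has the Hodge numbers of $\mathcal H$. The $n$-fold iterate of its IVHS maps the line $F^n$ to the line $H/F^1$. This defines its Yukawa coupling $Y_z\in\Sym^nT_z^*Z$, up to a scalar.

\begin{lemma}
The IVHS of $H$ at $z$ is isomorphic to $(T(f),M(f))$ if and only if $Y_z$ is linearly equivalent to $Y_f$.
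\end{lemma}
\begin{proof}
Suppose the forms are equivalent. The submodule of $\gr H_z$ generated by $F^n$ is a quotient of $\Sym T_zZ$, and it maps onto the quotient of $\Sym T_zZ$ by the ideal apolar to $Y_z$. By duality the latter is $M(f)$. Since $\dim M(f)=\dim H_z$, all three coincide. The converse is clear.
\end{proof}

Let $\mathcal Y^\circ\subset\Sym^n(\C^m)^*$ be the set of forms
$$(t_1,\dots,t_m)\longmapsto\bigl\la(t_1A_1+\dots+t_mA_m)^n\bigr\ra,$$
where $f$ is smooth and $A_1,\dots,A_m\in S_d$ is a basis modulo $J_d$. Normalize $\la\cdot\ra$ to be $1$ on the Hessian of $f$. The coefficients of this form are then rational functions, over $\mathbb Q$, of those of $f$ and the $A_\mu$.

So the Zariski closure $\mathcal Y$ of $\mathcal Y^\circ$ is a $GL_m$-invariant unirational variety over $\mathbb Q$, of dimension at most $m^2+m$. Let $\rho_1,\dots,\rho_r$ be generators of its ideal, with rational coefficients. They depend only on $n$ and are obtained from the above parametrization by elimination. Let $\mathcal Y'$ be the largest Zariski open subset of $\mathcal Y$ contained in $\mathcal Y^\circ$. It is dense, by Chevalley's theorem. The equations
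\begin{equation}\label{schottky}
\rho_1(Y_z)=\dots=\rho_r(Y_z)=0
\end{equation}
do not depend on the choice of frames. These are our Schottky relations.

\begin{theorem}
Every period germ satisfies \eqref{schottky}, and has $Y_z\in\mathcal Y'$ at its general point.

Conversely, let $H$ be a variation of Calabi-Yau type on a connected manifold, satisfying \eqref{schottky} and having $Y_z\in\mathcal Y'$ for one $z$. If the linear equivalence class of $Y_z$ is not constant on any nonempty open set, then at all points of a dense open set $H$ is isomorphic to a period germ. Otherwise it is there isomorphic to a flat model.

If $H$ carries a flat nondegenerate bilinear form with $F^p\perp F^{n+1-p}$, the isomorphism with a period germ may be taken to be an isometry.
\end{theorem}
\begin{proof}
The first claim holds by construction. For the converse, $Y_z$ lies in $\mathcal Y'$ outside a proper analytic subset, whose complement is connected. Apply Lemma 4.1 and Theorem 3.4 there. Two bilinear forms as in the statement differ by a flat filtered automorphism. By Proposition 3.1 this is a constant, and it is removed by rescaling the isomorphism.
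\end{proof}

For the quintic threefold $m=101$, and $\mathcal Y$ has dimension at most $10302$ in a space of cubics of dimension $176851$. Recall from [BG] that a holomorphic function $\mathcal F(t)$ on a domain in $\C^{101}$, called a prepotential, defines a Legendrian submanifold
$$\Lambda_{\mathcal F}=\Bigl\{\bigl[\,1:t:\partial\mathcal F:2\mathcal F-\textstyle\sum t_\mu\partial_\mu\mathcal F\,\bigr]\Bigr\}\subset\PP^{203}.$$
Every Legendrian germ has this form in suitable symplectic coordinates. It carries a variation in which $F^3$ is the tautological line, $F^2$ is the affine tangent space, and $F^1=(F^3)^\perp$. The Yukawa coupling is the third derivative $\mathcal F'''$.

\begin{corol}
Let $\mathcal F$ be a solution, on a connected domain, of the system
$$\rho_1(\mathcal F''')=\dots=\rho_r(\mathcal F''')=0,$$
with $\mathcal F'''\in\mathcal Y'$ at one point. Then at all points of a dense open set, an element of $Sp(204,\C)$ carries the germ of $\Lambda_{\mathcal F}$ onto a germ of one of the following:

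(i) the period image of the quintic threefolds;

(ii) $\Lambda_{\mathcal F_0}$, where $\mathcal F_0$ is a cubic form in $\mathcal Y^\circ$.

Case (i) occurs exactly when the cubic $\mathcal F'''$ has nonconstant moduli.
\end{corol}
\begin{proof}
This is Theorem 4.2 for $n=3$. In the flat case, note that a cubic prepotential has constant Yukawa coupling, so it realizes the flat model. The argument for the isometry is unchanged.
\end{proof}

Neither ambiguity in the corollary can be removed by conditions on the Yukawa coupling at individual points. Such conditions are invariant under $Sp(204,\C)$, and those satisfied by quintics are satisfied by the flat models. Both ambiguities disappear over an algebraic base with a lattice. For instance, take a smooth projective family of Calabi-Yau threefolds with $h^{2,1}=101$, over a quasi-projective base of dimension $101$. If its general Yukawa cubic is that of a smooth quintic, then by Theorem 3.5 and Lemma 4.1 its rational third cohomology is, after a dominant \'etale base change, that of a family of quintics.

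\begin{appendix}
\section{Forms with separated variables}

For a general $f$, only scalars satisfy \eqref{centre}, and $\fg$ is spanned by the Euler field. The lemmas below allow us to treat every smooth $f$, including sums of forms in disjoint sets of variables. The set $\mathcal Z$ of solutions $c$ of \eqref{centre} is Harrison's centre of $f$ [H]. The first lemma is well known, and we include its proof.

\begin{lemma}
There are coordinates in which all elements of $\mathcal Z$ and of $\fg$ are diagonal.
\end{lemma}
\begin{proof}
Let $\tilde f$ be the symmetric $d$-linear form of $f$. Condition \eqref{centre} says that $c$ can be moved from one argument of $\tilde f$ to another. Moving $c_1,c_2\in\mathcal Z$ around three arguments gives
$$\tilde f(c_1c_2u,v,w,\dots)=\tilde f(c_2c_1u,v,w,\dots).$$
As $f$ is not a cone, $c_1c_2=c_2c_1$, and it follows that $\mathcal Z$ is a commutative algebra. If $c\in\mathcal Z$ and $c^2=0$, then $\tilde f(cu,\dots,cu,v)=0$ for all $u,v$. So $cu=0$, because $f$ is smooth. Thus $\mathcal Z$ is reduced, and hence diagonalizable.

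If $\xi\in\fg$, then $\partial_v(\xi f)=\partial_{cv}f$ for some $c\in\End U^*$. Symmetry of second derivatives gives $c\in\mathcal Z$. If $c$ is diagonal with entries $c_i$, then Euler's identity and $U\otimes W\simeq J_d$ give $\xi=d^{-1}\sum c_ix_i\partial_i$.
\end{proof}

\begin{lemma}
Let $c\in\mathcal Z$, and suppose a map $\mathcal D:S_d\to S_d$ satisfies \eqref{star}. Then $c$ is a scalar.
\end{lemma}
\begin{proof}
Diagonalize $c$. Call a monomial \emph{mixed} if it involves variables with different eigenvalues $c_i$. By \eqref{centre}, no mixed monomial occurs in $f$, nor therefore in any element of $W$. Condition \eqref{star} says that $\partial_i(\mathcal D(A)-c_iA)\in W$.

Suppose $c$ is not a scalar. Let $y$ be the set of variables with a given eigenvalue $c'$, and let $z$ be a variable with eigenvalue $c''\ne c'$. For $B\in\C[y]_{d-1}$, let $zB_1$ be the part of $\mathcal D(zB)$ lying in $z\,\C[y]_{d-1}$. Differentiating with respect to the variables $y$ and comparing mixed monomials gives $B_1=c'B$. Differentiating with respect to $z$ then shows that $(c'-c'')B$ lies in the span of the $\partial f/\partial y_i$. As $B$ is arbitrary and $d\ge3$, the set $y$ consists of one variable.

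So all the eigenvalues are distinct. Take $A=x_1x_2x_3^{d-2}$. Both $\partial_1A$ and $\partial_2A$ are mixed, so the coefficient of $A$ in $\mathcal D(A)$ equals both $c_1$ and $c_2$. This is a contradiction.
\end{proof}

\begin{lemma}
A nonzero $\xi\in\fg$ has rank at least $3$ on $T$.
\end{lemma}
\begin{proof}
We first bound the kernel of multiplication $R_{d-1}\to R_d$ by a nonzero linear form $x$. The restriction of $W$ to the hyperplane $x=0$ contains a regular sequence of length $N-1$. So the image of $J_d$ in $(S/x)_d$ has dimension at least $(N-1)^2$. The kernel is $(xS_{d-1}\cap J_d)/xW$, and its dimension is therefore at most $N^2-(N-1)^2-N=N-1$.

Write $\xi=\sum\lambda_ix_i\partial_i$. If the $\lambda_i$ are all equal, $\xi$ is invertible on $T$. Otherwise, say $\lambda_1\ne\lambda_2$. Decompose $R_{d-1}=K_1\oplus K_2$, where $K_2$ is the eigenspace of $-\lambda_1$ and $K_1$ is the sum of the others. Both $x_1K_1$ and $x_2K_2$ lie in $\xi T$. If $\xi$ had rank at most $2$, we would get $\dim K_i\le N+1$, and so $\dim S_{d-1}\le3N+2$. This is false when $d\ge4$ and $N\ge4$, and when $d=3$ and $N\ge7$.
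\end{proof}
\end{appendix}

\end{document}
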